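\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\src}{\boldsymbol{s}}
\newcommand{\tgt}{\boldsymbol{t}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fv}{\mathfrak{v}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Hamilton's principle on Lie algebroids]
{Hamilton's principle on Lie algebroids\\ with two additional variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variational principle for Lagrange's equations on a Lie algebroid of rank $r$, integrable or not, is globally a reduction of the classical Hamilton principle for unconstrained curves in $\R^{r+2}$ with fixed endpoints. The reduction map is the same for all Lagrangians. The number $r+2$ is optimal, and the least number of variables is computed for every orbit of every Lie algebroid. A Lagrange multiplier rule that needs no integrability follows.
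\end{abstract}

\maketitle

\section{Introduction}

Lagrange's equations on a Lie algebroid $E\to M$ were introduced by Weinstein~\cite{We}. When $E$ integrates to a Lie groupoid, he obtained them from Hamilton's principle in its ordinary form: one varies arbitrary curves with fixed endpoints in a finite dimensional manifold, a source fiber of the groupoid.

Mart\'{\i}nez~\cite{Ma} removed the integrability hypothesis. He proved that the solutions are the critical points of the action on a Banach manifold $\cP$ of admissible paths, whose connected components are the $E$-homotopy classes of Crainic and Fernandes~\cite{CF}. This problem is no longer of the classical type. The curves obey a differential constraint, and the choice of a class, which replaces the boundary condition, is in general not the choice of a point in a manifold. The principle has since been adapted to more general algebroids~\cite{GG}, optimal control~\cite{GJ}, higher order Lagrangians~\cite{Ma2} and the Hamilton--Pontryagin setting~\cite{LST}. For a non-integrable algebroid these versions still restrict the paths or their variations.

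The closest earlier approach to a classical description is to write $E$ as a quotient of an integrable algebroid. Such \emph{integrable lifts} were constructed by Androulidakis and Antonini~\cite{AA} for transitive abelian algebroids, under topological hypotheses on the base. They also report a construction of minimal dimension, over simply connected bases, due to M\u{a}rcu\c{t}. The number of added dimensions is unbounded, and an example of M\u{a}rcu\c{t} given in~\cite{AA} has no integrable lift at all.

We will show that every Lie algebroid nevertheless has a classical Hamilton principle, and that two added variables always suffice.

\subsubsection*{Description of the results and organization of the paper}
Let $r$ be the rank of $E$ and let $Q=E\oplus\R^2$. We construct fiberwise surjective morphisms $\Phi\colon TQ_m\to E$, where $Q_m\simeq\R^{r+2}$, depending smoothly on $m\in M$ and with the following property. As $c$ runs over all curves joining two given points of $Q_m$, the path $\Phi(\dot c)$ runs over exactly one whole $E$-homotopy class, and every class is obtained in this way. So every component of $\cP$ is the image of an affine space under a submersion. For any Lagrangian $L$, the solutions in that component are the images of the solutions of an ordinary two-point problem for $L\circ\Phi$. This is Theorem~\ref{main}. It contains the theorem of Mart\'{\i}nez, and it makes no assumption on the anchor, the orbits or the monodromy.

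Theorem~\ref{least} determines when fewer variables suffice, if any manifold is allowed in place of Euclidean space. Let $\fv$ be the largest vector space in the closure of the monodromy group, and let $\Gamma$ be the part of that group lying in $\fv$. The least dimension is $r$ if $\fv=0$, it is $r+1$ if $\Gamma\simeq\Z^{\dim\fv+1}$, and it is $r+2$ in all other cases.

Section~\ref{prelim} collects the known results that we use. Section~\ref{transverse} reduces the problem to finding a map from $Q$ to the space of paths under which the preimage of each class is a single leaf. That map is built in section~\ref{construction}. The variational principle and the multiplier rule are in section~\ref{variational}, and optimality is proved in section~\ref{number}.

\medskip
\paragraph*{\textit{Notation}}
Manifolds are Hausdorff and second countable, except for $\cP$. We put $J=[0,1]$, assume $r\geq1$, and write $n=r+2$. A property holds \emph{near} a set if it holds on a neighborhood of it. A path in a foliated manifold is \emph{leafwise} if it is a continuous path in one leaf.

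\section{Preliminaries}\label{prelim}

\subsubsection*{Morphisms}
Let $\tau\colon E\to M$ have anchor $\rho$, and structure functions $\rho^i_\alpha$, $C^\gamma_{\alpha\beta}$ in coordinates $(x^i,y^\alpha)$. Write $C(a,b)^\gamma=C^\gamma_{\alpha\beta}a^\alpha b^\beta$. Consider a bundle map $A_i\,du^i$ from a tangent bundle to $E$, over a map $\gamma$ with $\partial_i\gamma=\rho(A_i)$. It is a morphism if and only if the tensor
\begin{equation}\label{curv}
\mathcal R_{ij}=\partial_iA_j-\partial_jA_i+C(A_i,A_j)
\end{equation}
vanishes. The Jacobi identity gives the Bianchi identity
\begin{equation}\label{bianchi}
\sum_{\text{cyclic}}\bigl(\partial_i\mathcal R_{jk}+C(A_i,\mathcal R_{jk})\bigr)=0.
\end{equation}

\subsubsection*{The space of $E$-paths}
An $E$-path is a $C^1$ curve $a\colon J\to E$ whose base curve $\gamma$ satisfies $\dot\gamma=\rho(a)$. The $E$-paths form a Banach manifold $\A$. Put $\src(a)=\gamma(0)$, $\tgt(a)=\gamma(1)$ and $\A_m=\src^{-1}(m)$.

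Fix a linear connection on $E$. Parallel transport back to $\gamma(0)$ turns $a\in\A_m$ into an element of $C^1(J,E_m)$, from which $a$ is recovered by solving an ordinary differential equation. This identifies $\A$ with an open neighborhood of the zero section in the bundle with fibers $C^1(J,E_m)$. The truncations $a^t(u)=t\,a(tu)$ contract $\A_m$ to the zero path $0_m$.

For a $C^2$ section $\sigma$ of $E$ along $\gamma$, the variation $\Xi_a(\sigma)\in T_a\A$ is given by
\[
\delta\gamma=\rho(\sigma),\qquad \delta a=\dot\sigma+C(a,\sigma).
\]
We use the following results of~\cite{CF}; for (P1) see also~\cite[section 3]{Ma}.
\begin{itemize}
\item[(P1)] Each vector of $\ker T_a\src$ is $\Xi_a(\sigma)$ for a unique $\sigma$ with $\sigma(0)=0$. Those which also have $\sigma(1)=0$ form the tangent space of a smooth foliation $F$ of $\A$, of codimension $\dim E$. Its leaves are the $E$-homotopy classes, called just \emph{classes} below.
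\item[(P2)] Concatenation, after a fixed reparametrization which is flat at the endpoints, makes the set of classes a groupoid with units $[0_m]$. We write $[a][b]$ for $a$ followed by $b$.
\item[(P3)] Let $O$ be the orbit of $m$, let $G$ be the simply connected group of $\g=\ker\rho_m$, and let $\mathfrak z$ be the center of $\g$. The elements of $\mathfrak z$ which, as constant paths, belong to $[0_m]$ form the \emph{monodromy group} $N_m$. There is a natural homomorphism $\partial\colon\pi_2(O,m)\to Z(G)$. The exponential identifies $\mathfrak z$ with the identity component of $Z(G)$, and $N_m$ with the part of the image of $\partial$ in that component. The algebroid $E|_O$ is integrable if and only if $N_m$ is discrete.
\end{itemize}
The manifold $\cP$ is the disjoint union of the leaves of $F$, and $\cP_{m_0}^{m_1}$ consists of its components going from $m_0$ to $m_1$.

\subsubsection*{Lagrangian systems}
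For $L\in C^\infty(E)$, Lagrange's equations for an $E$-path are $\delta L(a)=0$, where
\[
\delta L_\alpha=\rho^i_\alpha\frac{\partial L}{\partial x^i}
-C^\gamma_{\alpha\beta}y^\beta\frac{\partial L}{\partial y^\gamma}
-\frac{d}{dt}\frac{\partial L}{\partial y^\alpha}.
\]
For the action $S(a)=\int_JL(a)\,dt$, integration by parts gives, as in~\cite{Ma},
\begin{equation}\label{first}
\langle dS(a),\Xi_a(\sigma)\rangle=\int_J\langle\delta L(a),\sigma\rangle\,dt
\qquad\text{if }\sigma(0)=\sigma(1)=0.
\end{equation}

\section{Lifting of $E$-paths}\label{transverse}

\subsection{The transverse structure}
This subsection puts the transverse geometry of $F$, which underlies~\cite{CF,TZ}, in the form that we need. Define
\[
\Theta\colon\ker T\src\to E,\qquad \Theta(\Xi_a(\sigma))=\sigma(1)\quad\text{when }\sigma(0)=0.
\]
It is a smooth, fiberwise surjective bundle map over $\tgt$, with kernel $F$.

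\begin{proposition}\label{MC}
If $f$ is a smooth map from a finite dimensional manifold to $\A_m$, then $\Theta\circ Tf$ is a morphism.
\end{proposition}
\begin{proof}
It suffices to consider a family $a(u,v)$ with two parameters. Write $\partial_ua=\Xi_a(\sigma)$ and $\partial_va=\Xi_a(\eta)$, with $\sigma=\eta=0$ at $t=0$. For $a\,dt+\sigma\,du+\eta\,dv$ these equations give $\mathcal R_{tu}=\mathcal R_{tv}=0$. By~\eqref{bianchi}, $\partial_t\mathcal R_{uv}+C(a,\mathcal R_{uv})=0$. Since $\mathcal R_{uv}$ vanishes at $t=0$, it vanishes at $t=1$.
\end{proof}

Let $p\colon\mathcal U\to\mathcal V\subset\R^{\dim E}$ be the projection of a foliation chart of $F$. The maps $\src$ and $\tgt$ descend to $\mathcal V$. Apply Proposition~\ref{MC} to a family in which $u$ moves only the transverse coordinates and $v$ only the leaf coordinates. Then $\eta(1)=0$, so $\partial_v\sigma(1)=0$. Hence $\Theta$ descends to a fiberwise bijective map $\Theta_{\mathcal V}$ from $\ker T\src\subset T\mathcal V$ to $E$. Holonomy transformations preserve $\src$, $\tgt$ and these maps.

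Given an $E$-path $a$, consider the equation
\begin{equation}\label{dev}
\Theta_{\mathcal V}(\dot v(t))=a(t)
\end{equation}
for a curve in an $\src$-fiber of $\mathcal V$. If $\eta_t$ is a time-dependent section extending $a$, the solutions are the integral curves of $\Theta_{\mathcal V}^{-1}(\eta_t\circ\tgt)$ which satisfy $\tgt(v(t))=\gamma(t)$ at one instant. Thus each such initial condition determines a unique local solution, of class $C^2$.

\begin{proposition}\label{trunc}
Let $b,a\in\A$ be composable, and let $b_t$ be the concatenation of $b$ and $a^t$. In every foliation chart, $p(b_t)$ solves~\eqref{dev}.
\end{proposition}
\begin{proof}
If $a$ is smooth, then $\partial_ta^t=\Xi_{a^t}(\sigma)$ with $\sigma(u)=u\,a(tu)$. The section corresponding to $\partial_tb_t$ is zero along $b$, followed by a reparametrization of $\sigma$. So $\Theta(\partial_tb_t)=a(t)$. In general, approximate $a$ by smooth $E$-paths with the same initial point. Since $b_t$ is jointly continuous in $(t,a)$, the curves $p(b_t)$ converge locally uniformly. By~\eqref{dev} so do their derivatives.
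\end{proof}

\subsection{Transverse maps}
Let $T^vQ$ be the vertical bundle of $Q=E\oplus\R^2\to M$.

\begin{definition}
A smooth map $f$ from an open subset of $Q$ to $\A$, commuting with the projections to $M$, is \emph{transverse} if $\Phi=\Theta\circ Tf\colon T^vQ\to E$ is fiberwise surjective. The leaves of the pull-back of $F$ are then called \emph{$f$-leaves}.
\end{definition}

The $f$-leaves are surfaces contained in the fibers $Q_m$, and each is mapped into one class. By Proposition~\ref{MC}, $\Phi$ is a morphism over $\varphi=\tgt\circ f$. For $q_0,q_1\in Q_m$, let $\Omega(q_0,q_1)$ be the affine Banach space of $C^2$ curves $J\to Q_m$ from $q_0$ to $q_1$.

\begin{proposition}\label{lifting}
Let $f\colon Q\to\A$ be transverse, and assume that the preimage of every class is exactly one $f$-leaf. Then
\[
\{\Phi(\dot c)\mid c\in\Omega(q_0,q_1)\}=[f(q_0)]^{-1}[f(q_1)].
\]
\end{proposition}
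\begin{proof}
A \emph{lift} of $a\in\A$ is a $C^2$ curve $c$ in $Q_m$, defined on a subinterval of $J$, with $\Phi(\dot c)=a$. There are local coordinates $(v,y)$ on $Q$ with $v=p\circ f$ and $y$ in a disc of $\R^2$. In them a lift is a curve for which $v$ solves~\eqref{dev} and $y$ is arbitrary.

Along a lift, $[f(c(t))][a^t]^{-1}$ is constant. Indeed, let $[b]$ be its value at $t_*$. Some holonomy transformation takes the transverse coordinates of $f(c(t_*))$ to those of $b_{t_*}$. By Proposition~\ref{trunc} and uniqueness in~\eqref{dev}, it takes those of $f(c(t))$ to those of $b_t$ for $t$ near $t_*$. So the expression is locally constant. This proves the inclusion from left to right.

Conversely, let $a\in[f(q_0)]^{-1}[f(q_1)]$, and let $\Lambda_t$ be the $f$-leaf over $[f(q_0)][a^t]$. Through each point of $\Lambda_t$ there passes, at time $t$, a local lift, and it stays in the corresponding leaves. Let $\Lambda'_t\subset\Lambda_t$ be the set of final points of lifts on $[0,t]$ starting at $q_0$. For $t>0$ we may change $y$ near the final time, so $\Lambda_t'$ is a union of plaques. Hence it is either empty or all of $\Lambda_t$.

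Let $t_*>0$ be the supremum of the times with $\Lambda'_t\neq\emptyset$. Take a local lift $c'$ through a point of $\Lambda_{t_*}$, and a time $t'\in(0,t_*)$ interior to its domain. Some lift $c$ on $[0,t']$ goes from $q_0$ to $c'(t')$. Just before $t'$ the $v$-components of $c$ and $c'$ agree, and we can change the $y$-component of $c$ so that the curves agree there. Splicing them shows that $t_*=1$ and $\Lambda_1'=\Lambda_1\ni q_1$.
\end{proof}

\section{Construction of the transverse map}\label{construction}

We now construct a map as in Proposition~\ref{lifting}. Leaves lying over the same class will be joined by a band. The band creates a loop, which is filled with a disc so that the fibers remain Euclidean. Extending submersions over handles is a classical device~\cite{Ph}; here all the extensions are explicit.

\subsection{Tasks}
Fix a fiber metric on $E$, and let $Q(R)\subset Q$ be the bundle of closed balls of radius $R$. A transverse map $f\colon Q\to\A$ is \emph{escaping} if no $f$-leaf has compact closure.

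Let $K$ be a closed ball of dimension $\dim E$. Maps on $K$ are assumed to be defined near $K$. A \emph{task} for $f$ is one of the following.
\begin{itemize}
\item[(I)] An embedding $u\colon K\to\A$ transverse to $F$. A map $f'$ \emph{fulfills} it in $\mathcal C\subset Q$ if $f'(\mathcal C)$ meets the class of $u(\xi)$ for all $\xi\in K$.
\item[(II)] Two embeddings $u_\pm\colon K\to Q$ transverse to the $f$-leaves, with a homotopy $H$ from $f\circ u_-$ to $f\circ u_+$ whose tracks $H(\xi,\cdot)$ are leafwise. A map $f'$ \emph{fulfills} it in $\mathcal C$ if, for all $\xi$, an $f'$-leafwise path in $\mathcal C$ joins $u_-(\xi)$ to $u_+(\xi)$.
\end{itemize}
We require a task to lie over a coordinate domain $U\subset M$ on which $E$ is trivial.

In the next two subsections we fix an escaping map $f$, a task and a radius $R$. In case (II) we assume that $u_\pm(K)$ lie in the interior of $Q(R)$. Trivialize $E|_U$ isometrically, so that $Q|_U=U\times\R^n$. In this section $(x,y)$ denotes a point of $\R^n=\R^r\times\R^2$. The restriction $f_m$ of $f$ to a fiber takes values in $\mathbb B=C^1(J,\R^r)$. Let $B\subset\R^n$ be the closed ball of radius $R$.

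\subsection{Arches}
Let $\Delta\subset\R^2$ be the closed upper half of the unit disc. It is bounded by the diameter $I$ and the semicircle $\Sigma$, which meet at $y_\pm=(\pm1,0)$. For a closed disc $D\subset\R^r$ centered at the origin, define the \emph{arch} $Y$ and its \emph{base} $X=Y\cap\{y_2=0\}$ by
\[
Y=(D\times\Sigma)\cup(\{0\}\times\Delta),\qquad
X=(D\times\{y_-,y_+\})\cup(\{0\}\times I).
\]

\begin{proposition}\label{arch}
Each $\xi_0\in K$ has a compact neighborhood $K_0$ in $K$, lying over the interior of a compact set $U_0\subset U$, with the following property. There are a disc $D$ and an orientation preserving embedding $\beta$ of a compact neighborhood of $D\times I$ in $\R^n\setminus B$, which maps each of $D\times\{y_\pm\}$ into a sphere centered at the origin. For every smooth $\beta'$ sufficiently $C^1$-close to $\beta$, there is a transverse map $g$, defined near $U_0\times D\times\Delta$, such that:
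\begin{itemize}
\item[(a)] $g_m=f_m\circ\beta'$ near $U_0\times D\times I$.
\item[(b)] $\Theta\circ\partial_xg$ is invertible, so the $g$-leaves are locally graphs over the $y$-plane.
\item[(c)] In case \textup{(I)}, $g(U_0\times D\times\Sigma)$ meets the class of $u(\xi)$ for all $\xi\in K_0$. In case \textup{(II)}, there are points $p_\pm(\xi)\in U_0\times D\times\{y_\pm\}$ joined by a $g$-leafwise path in $U_0\times D\times\Sigma$, and $f$-leafwise paths from $u_\pm(\xi)$ to $\beta'(p_\pm(\xi))$, all depending continuously on $\xi\in K_0$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with case (II), working in the fiber over the base point $m_0$ of $\xi_0$. The leaves are unbounded. So there are leafwise paths $\kappa_\pm$ from $u_\pm(\xi_0)$ to distinct points $P_\pm\notin B$ at which the norm, restricted to the leaf, has nonzero differential. At $P_\pm$ choose an $r$-plane tangent to the sphere and complementary to the leaf.

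Join $P_-$ to $P_+$ by an embedded arc $\alpha\colon[-1,1]\to\R^n\setminus B$ which is leafwise near its ends. At $\alpha(t)$, the $r$-planes complementary to the leaf form an affine space. Those containing $\dot\alpha(t)$ form a subspace which is empty or has codimension two. By general position, the two chosen planes extend to a field of complementary planes along $\alpha$, none containing $\dot\alpha$. Take a frame $\nu_1,\dots,\nu_r$ of this field and complete it to a positive frame $(\nu_1,\dots,\nu_r,\dot\alpha,\nu_0)$ of $\R^n$. Extend these data slightly beyond the ends and set
\[
\beta(x,y)=\exp_{\alpha(y_1)}\bigl(x^i\nu_i+y_2\nu_0\bigr).
\]
Here $\exp$ belongs to the metric $|dq|^2/|q|^2$, for which the spheres centered at the origin are totally geodesic. This is an embedding near $\{0\}\times I$, and it satisfies the condition on spheres.

In these coordinates the plaques through $P_\pm$ are graphs $x=\psi(y)$, with $\psi=0$ on $I$. Cut off $\psi$ away from $y_\pm$ and replace $\beta(x,y)$ by $\beta(x+\psi(y),y)$. Then $\beta(0,y)$ stays in one plaque for $y$ near $y_-$, and in one plaque for $y$ near $y_+$.

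The set $\A_{m_0}$ is open in $\mathbb B$ and contractible. Hence there is a smooth map $\lambda$ into $\A_{m_0}$, defined near $\Delta$ and equal to $f_{m_0}\beta(0,\cdot)$ near $I$, such that $\lambda|_\Sigma$ is leafwise and homotopic in its leaf to
\[
(f\kappa_-)^{-1}\cdot H(\xi_0,\cdot)\cdot(f\kappa_+).
\]
Since $\Delta$ deformation retracts to $I$, a frame of $\lambda^*(\ker T\src/F)$ given near $I$ extends over $\Delta$. So there are linear maps $\mu(y)\colon\R^r\to\mathbb B$, smooth in $y$ and equal to $\partial_x(f_{m_0}\beta)(0,y)$ near $I$, with $\Theta\circ\mu(y)$ invertible at $\lambda(y)$. Let $\chi(y)$ be a cutoff equal to one near $I$ and supported where both equalities hold. Put
\[
g_m(x,y)=\chi(y)\,f_m(\beta'(x,y))+(1-\chi(y))\bigl(\lambda(y)+\mu(y)x\bigr).
\]
For $m=m_0$, $x=0$ and $\beta'=\beta$ we have $g=\lambda$ and $\partial_xg=\mu$. Thus $g$ takes values in $\A$ and satisfies (a) and (b) when $U_0$ and $D$ are small and $\beta'$ is close to $\beta$.

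By (b), the $g$-leaves cut $U_0\times D\times\Sigma$ in curves transverse to the slices $y=\text{const}$. For $\beta'=\beta$, one of them is $\{(m_0,0)\}\times\Sigma$. For $(\xi,\beta')$ near $(\xi_0,\beta)$ we can therefore start at $u_-(\xi)$, follow the $f$-leaf near $\kappa_-$ to a point $\beta'(p_-)$, and cross the arch from $p_-$ to a point $p_+$. From $\beta'(p_+)$ we follow the $f$-leaf back near $\kappa_+$ to a point $u_+(\xi')$. The image of this route in $\A$ is a leafwise path. It is uniformly close to the one obtained for $(\xi_0,\beta)$, which is homotopic in its leaf to $H(\xi_0,\cdot)$. So $\xi\mapsto\xi'$ is the holonomy of $H(\xi_0,\cdot)$, computed in a chain of charts independent of $\beta'$. This holonomy is the identity, which proves (c).

In case (I), take any two points $P_\pm$ as above, and replace the condition on $\lambda|_\Sigma$ by $\lambda(0,1)=u(\xi_0)$, with $\chi=0$ near $(0,1)$. Then $(m,x)\mapsto g_m(x,(0,1))$ is a transversal to $F$ through $u(\xi_0)$, independent of $\beta'$. It meets all nearby plaques.
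\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{step}
There is an escaping map $f'$, equal to $f$ on $Q(R)$, which fulfills the task in a compact set.
\end{proposition}

\begin{proof}
Cover $K$ by finitely many sets $K_j$ from Proposition~\ref{arch}, with data $U_j$, $D_j$, $\beta_j$, $X_j$, $Y_j$. Let $\varrho\colon M\to[0,1]$ have compact support in $U$ and equal one near $\bigcup U_j$.

\smallskip
\emph{1. Standard position.}
The group $\R_+\times SO(n)$ is transitive on $\R^n\setminus\{0\}$. Compose each $\beta_j$ with a generic element close to the identity. Then discs with different indices lie on different spheres. By Sard's theorem and $1+r<n$, each arc $\beta_j(\{0\}\times I)$ misses the arcs and discs with other indices. So the sets $\beta_j(X_j)$ are disjoint.

Fix $h>R$ and points $x_j$ such that the discs $x_j+D_j$ are disjoint. Let $T_j$ be the translation by $(x_j,0,h)$, and put $z=y_2-h$, a function defined on all of $Q$. Each $X_j$ has arbitrarily small neighborhoods diffeomorphic to a closed ball: squeeze a convex neighborhood of $D_j\times I$ in the $x$-directions, away from $y_\pm$. Apply the disc theorem~\cite[chapter 8]{Hi} in the connected manifold $\R^n\setminus B$. It gives a diffeomorphism $k$ of $\R^n$, isotopic to the identity relative to $B$, with $k\circ T_j=\beta_j$ near $X_j$.

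From now on $X_j$ and $Y_j$ denote their translates by $T_j$. Let $I_j=T_j(\{0\}\times I)$, and let $\ell_j$ be the ray from its midpoint in the direction of increasing $z$.

\smallskip
\emph{2. General position.}
We perturb $k$ so that the curves $k(I_j)$ and $k(\ell_j)$ meet every $f$-leaf over $U$ in a countable set. Let $\theta$ be a rapidly decreasing smooth function on $\R^n$ vanishing exactly on $B$. Compose $k$ and all the $\beta_j$ with $\mathrm{Id}+\theta P$, where $P$ is a small polynomial map of degree at most $l=\dim M+2$. Let $\zeta_P(t)$ parametrize one of the resulting curves. Its $l$-jet at any $t$ depends submersively on $P$.

Cover $Q|_U$ by countably many foliation charts. In each, choose a function $\eta$ which is constant on plaques and has nonzero differential along $\R^n$. The vanishing of the first $l$ derivatives of $t\mapsto\eta(m,\zeta_P(t))$ defines a submanifold of codimension $l$ in the space of triples $(m,t,P)$. Its projection to the space of polynomials has measure zero. For $P$ outside all these null sets, the curves meet each plaque at isolated parameter values, as required.

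Let $g_j$ be the maps of Proposition~\ref{arch} for the perturbed embeddings, transported by $T_j$. If $k_t$ is an isotopy relative to $B$ from the identity to $k$, replace $f_m$ by $f_m\circ k_{\varrho(m)}$. This map is escaping and unchanged on $Q(R)$. Now $f=g_j$ near $U_j\times X_j$. The discs in $X_j$ are transverse to the leaves by (b), so the closed set
\[
Z=\bigcup_j U_j\times(X_j\cup\ell_j)
\]
meets every $f$-leaf in a countable set.

\smallskip
\emph{3. Lowering the paths.}
This step is needed only in case (II). We arrange that, for $\xi\in K_j$, the point $u_\pm(\xi)$ is joined to $p_{j\pm}(\xi)\in U_j\times X_j$ by a leafwise path lying in $\{z<0\}$ except at its end.

By (b), a short leafwise path descends from $p_{j\pm}(\xi)$ to a point $p'_{j\pm}(\xi)$ in $\{z<0\}$, continuously in $\xi$. On a surface, a path whose ends avoid a closed countable set can be moved off that set by a homotopy with fixed ends. So the path from $u_\pm(\xi)$ to $p'_{j\pm}(\xi)$ can be moved off $Z$ in its leaf. Its holonomy does not change, so neighboring paths serve for neighboring $\xi$. By compactness, all these paths can be chosen in a compact set $\mathcal C$ disjoint from $Z$.

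Let $w=(x,y_1)$. Choose an isotopy $\phi_t$ of the hyperplane $z=0$, starting at the identity, which keeps each $X_j$ in its $\varepsilon$-neighborhood and finally brings it within $\varepsilon$ of the foot of $\ell_j$. To obtain it, contract first in $x$ and then in $y_1$. Let $\chi_1(z)$ increase from $0$ to $1$ on $[\varepsilon/2,\varepsilon]$ and be constant elsewhere, and put
\[
e_1(m,w,z)=\bigl(m,\phi_{\varrho(m)\chi_1(z)}(w),z\bigr).
\]
Over $U_j$, this maps the vertical half-cylinder above $X_j$ into the $2\varepsilon$-neighborhood of $X_j\cup\ell_j$. For small $\varepsilon$, therefore, the vertical projection of $e_1^{-1}(\mathcal C)\cap\{z\geq0\}$ misses every $U_j\times X_j$.

Take a compactly supported function $b(m,w)\geq0$, equal to one on this projection and to zero near the sets $U_j\times X_j$. Take $\chi_2(z)\geq0$, equal to one for $z\geq0$ and to zero for $z\leq R-h$. Let $e_2$ be the flow of $b\chi_2\,\partial_z$ for a large time, and let $e=e_1\circ e_2$. Then $e^{-1}$ maps both $\mathcal C$ and $\{z<0\}$ into $\{z<0\}$. Also $e$ is the identity on $Q(R)$ and near each $U_j\times X_j$. Replacing $f$ by $f\circ e$ gives the desired paths.

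\smallskip
\emph{4. Attaching the arches.}
Choose disjoint open neighborhoods $\mathcal N_j$ of $U_j\times Y_j$ in the domains of the $g_j$, so small that $g_j=f$ near $\mathcal N_j\cap\{z=0\}$. On the open set $\mathcal O=\{z<0\}\cup\bigcup\mathcal N_j$ we get a smooth transverse map $\tilde f$, equal to $f$ on $\{z<0\}$ and to $g_j$ on $\mathcal N_j\cap\{z\geq0\}$. By (c) and step 3, it fulfills the task in a compact subset of
\begin{equation}\label{used}
\{z<0\}\cup\bigcup_jU_j\times T_j(D_j\times\Sigma).
\end{equation}

We now find a copy of $Q$ in $\mathcal O$ containing~\eqref{used}. Let $\psi_t$ be a complete flow on $\R^r$ which contracts each $x_j+D_j$ radially towards $x_j$. Let $\vartheta(y)\geq0$ vanish on $\Sigma+(0,h)$ and for $y_2\leq R$, and be very large on $\Delta+(0,h)$ outside a small neighborhood of $\Sigma+(0,h)$. The diffeomorphism
\[
e_3(m,x,y)=\bigl(m,\psi_{\varrho(m)\vartheta(y)}(x),y\bigr)
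\]
fixes $Q(R)$, preserves the set~\eqref{used}, and maps $U_j\times T_j(D_j\times\Delta)$ into $\mathcal N_j$. These last compact sets are unions of vertical segments starting at $z=0$. By a partition of unity there is a smooth, compactly supported function $\omega(m,w)\geq0$ such that $Q'=\{z<\omega\}$ contains them and lies in $e_3^{-1}(\mathcal O)$. A reparametrization of $z$ gives a fiber preserving diffeomorphism $e_4\colon Q\to Q'$ fixing $Q(R)$. Then $f'=\tilde f\circ e_3\circ e_4$ is transverse, equals $f$ on $Q(R)$, and fulfills the task in a compact set.

Suppose that an $f'$-leaf had compact closure. The image of that closure under $e_3\circ e_4$ would be a compact union of $\tilde f$-leaves, on which $z$ attains a maximum. By (b), $z$ has no leafwise critical point where $z\geq0$. So this compact set would lie in $\{z<0\}$ and be a union of $f$-leaves. This is impossible because $f$ is escaping.
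\end{proof}

\subsection{The limit}

\begin{theorem}\label{exists}
For every Lie algebroid $E$ there is a transverse map $f\colon E\oplus\R^2\to\A$, with $f(0_m)=0_m$, such that the preimage of every class is exactly one $f$-leaf.
\end{theorem}
\begin{proof}
Regard $v\in E_m$ as a constant element of $C^1(J,E_m)$. This maps a neighborhood of the zero section of $E$ to $\A$. At the zero section, its vertical derivative followed by $\Theta$ is the identity, so that composition is invertible on a smaller neighborhood. Embed $E$ radially into this neighborhood and precompose with the projection $Q\to E$. The result is an escaping map $f_0$, whose leaves are the planes $\{v\}\times\R^2$. Put $R_0=1$.

Since $\A$ is second countable, countably many tasks of type (I) meet all the classes. Given an escaping map $f_i$ and a radius $R_i$, cover the interior of $Q(R_i)$ by countably many small foliation charts and take a transversal in each. Consider the pairs of points on these transversals whose images are in the same class. The foliation $F$ has a countable atlas, so these pairs lie on the graphs of countably many holonomy transformations. They are therefore covered by countably many tasks of type (II). These remain tasks for any transverse map equal to $f_i$ on $Q(R_i)$.

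We construct $(f_i,R_i)$ inductively, adding the tasks just described to the list at stage $i$. A diagonal enumeration ensures that every listed task is eventually treated. To treat one, apply Proposition~\ref{step} to obtain $f_{i+1}$, equal to $f_i$ on $Q(R_i)$. Then take $R_{i+1}\geq R_i+1$ so large that the task is fulfilled in the interior of $Q(R_{i+1})$.

The maps stabilize on each $Q(R_i)$ and define a transverse map $f$ which fulfills all the tasks. Those of type (I) show that every class has nonempty preimage. Those of type (II) show that any two points of that preimage lie on the same leaf.
\end{proof}

\section{Variational description}\label{variational}

\begin{theorem}\label{main}
Let $E\to M$ be any Lie algebroid and let $Q=E\oplus\R^2$. There is a fiberwise surjective morphism $\Phi\colon T^vQ\to E$, over a map $\varphi$ with $\varphi(0_m)=m$, such that the following hold for all $m\in M$ and $q_0,q_1\in Q_m$.
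\begin{enumerate}
\item The map $\hat\Phi(c)=\Phi(\dot c)$ is a submersion from the affine space $\Omega(q_0,q_1)$ onto a connected component of $\cP_{\varphi(q_0)}^{\varphi(q_1)}$. For fixed $q_0$, every component of $\cP$ starting at $\varphi(q_0)$ is obtained from some $q_1$.
\item Let $L\in C^\infty(E)$, $\mathcal L=L\circ\Phi$ and $\mathcal S(c)=\int_J\mathcal L(c,\dot c)\,dt$. For $c\in\Omega(q_0,q_1)$ and $a=\hat\Phi(c)$, the following are equivalent:
\begin{itemize}
\item $a$ satisfies Lagrange's equations for $L$;
\item $a$ is a critical point of $S$ on $\cP$;
\item $c$ is a critical point of $\mathcal S$ on $\Omega(q_0,q_1)$;
\item $c$ satisfies the Euler--Lagrange equations for $\mathcal L$ on $Q_m\simeq\R^{r+2}$.
\end{itemize}
\item The infimum of $\mathcal S$ equals that of $S$ on the component. The curve $c$ is a local or global minimizer if and only if $a$ is one in its component. Corresponding critical points have the same Morse index.
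\end{enumerate}
\end{theorem}
\begin{proof}
Take $f$ from Theorem~\ref{exists} and $\Phi=\Theta\circ Tf$. By Proposition~\ref{lifting}, the image of $\hat\Phi$ is the class $[f(q_0)]^{-1}[f(q_1)]$. As $q_1$ varies, $[f(q_1)]$ runs over all the classes starting at $m$. So this product runs over all those starting at $\varphi(q_0)$.

The map $\hat\Phi$ is smooth into $\A$. Since $\Phi$ is a morphism, the vanishing of~\eqref{curv} gives
\[
T_c\hat\Phi(\delta c)=\Xi_a(\Phi(\delta c)).
\]
Thus $\hat\Phi$ is tangent to $F$, and hence smooth into the leaf. A smooth right inverse of $\Phi\colon TQ_m\to\varphi^*E$ yields a continuous right inverse of $T_c\hat\Phi$. This proves (1).

We have $\mathcal S=S\circ\hat\Phi$, so critical points correspond under the submersion. Formula~\eqref{first} identifies those of $S$, and the classical first variation identifies those of $\mathcal S$. This proves (2). Finally, $\hat\Phi$ is continuous, open and onto the component. At a critical point, the Hessian of $\mathcal S$ is the pull-back of that of $S$ by the surjective map $T_c\hat\Phi$. This proves (3).
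\end{proof}

\subsubsection*{Lagrange multipliers}
The multiplier theorem of~\cite{Ma} assumes that $E$ is integrable. That paper also shows that multipliers for the constraint $\dot\gamma=\rho(a)$ alone can miss solutions. The map $\Phi$ supplies, on any algebroid, the constraints of Clebsch--Lin type~\cite{CIM} for which the elementary rule is valid.

\begin{corollary}
Consider triples $(c,a,\lambda)$, where $c\in\Omega(q_0,q_1)$ and $a$, $\lambda$ are arbitrary $C^1$ sections of $E$, $E^*$ along $\varphi\circ c$. Such a triple is stationary for
\[
\int_J\bigl(L(a)+\langle\lambda,\Phi(\dot c)-a\rangle\bigr)\,dt
\]
if and only if $a=\Phi(\dot c)$, $\lambda=\frac{\partial L}{\partial y}(a)$, and $a$ solves Lagrange's equations. Every solution starting at $m$ arises in this way, with $q_0=0_m$.
\end{corollary}
\begin{proof}
Use $b=\Phi(\dot c)-a$ as a variable in place of $a$. Varying $\lambda$ gives $b=0$, and varying $b$ gives the value of $\lambda$. Varying $c$ with $b=0$ gives $d\mathcal S(c)=0$. Now apply Theorem~\ref{main}.
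\end{proof}

\section{The number of variables}\label{number}

We now fix $m$ and allow the configuration space to be any manifold.

\begin{definition}
A \emph{classical model} of $E$ at $m$ is a connected manifold $Q$ with a fiberwise surjective morphism $\Phi\colon TQ\to E$ such that $\hat\Phi(\Omega(q_0,q_1))$ is exactly one class for all $q_0,q_1\in Q$, and such that, for some $q_0$, every class starting at $m$ is obtained.
\end{definition}

Let $\fv\subset\mathfrak z$ be the identity component of the closure of $N_m$, and let $d=\dim\fv$. Since $\fv$ is open in that closure, the group $\Gamma=N_m\cap\fv$ is dense in $\fv$.

\begin{theorem}\label{least}
The least dimension of a classical model of $E$ at $m$ is
\[
\begin{cases}
r&\text{if }d=0,\\
r+1&\text{if $d>0$ and }\Gamma\simeq\Z^{d+1},\\
r+2&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Theorem~\ref{main} gives a model of dimension $r+2$. If $d=0$, then $E|_O$ is integrable by (P3). A source fiber of its source simply connected groupoid, with the Maurer--Cartan form, is a model of dimension $r$~\cite[section 1]{CF}.

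Suppose that $\Gamma\simeq\Z^{d+1}$. We use an integrable lift, following the idea of~\cite{AA}. Paths and homotopies lift to the universal cover of $O$, so we may assume that $E$ is transitive and $M$ is simply connected. Choose a homomorphism $\ell\colon\Gamma\to\R$ whose graph is a lattice in $\fv\times\R$. Since $\R$ is divisible, $\ell$ extends to the image of $\partial$. By (P3), $\Gamma$ is open in that image, so the graph of the extension is discrete in $G\times\R$. By the Hurewicz and de Rham theorems, there is a closed 2-form $\omega$ on $M$ with period homomorphism $\ell\circ\partial$. Give $E'=E\oplus\R$ the bracket
\[
[(\sigma,u),(\eta,v)]=\bigl([\sigma,\eta],\ \rho(\sigma)v-\rho(\eta)u+\omega(\rho\sigma,\rho\eta)\bigr).
\]
It projects onto $E$ and onto the similarly defined algebroid $TM\oplus_\omega\R$, whose monodromy is given by the periods of $\omega$~\cite{CF}. By naturality the monodromy homomorphism of $E'$ is $(\partial,\pm\ell\circ\partial)$. So $E'$ is integrable and has a model of dimension $r+1$.

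The projection $E'\to E$ maps each class onto a class. Indeed, an $E$-homotopy $a\,dt+b\,ds$ lifts to $(a,u)\,dt+(b,0)\,ds$, with arbitrary $u|_{s=0}$, by solving $\partial_su=\omega(\rho a,\rho b)$. Hence a model of $E'$ gives one of $E$.

\smallskip
\emph{Lower bounds.} Let $Q$ be a model of dimension $r+k$, with base map $\varphi$. Clearly $k\geq0$, so assume $d>0$. The map $\varphi$ has constant rank. On the submanifold $\varphi^{-1}(m)$, the morphism $\Phi$ restricts to a pointwise surjective $\g$-valued Maurer--Cartan form. Since $\fv$ is central, $\Phi^{-1}(\fv)$ is involutive there. Let $Y$ be one of its leaves. It has dimension $d+k$, and $\theta=\Phi|_{TY}$ is a closed $\fv$-valued form.

By linear interpolation, a path $a$ with values in $\fv$ is in the class of the constant path $\int_Ja\,dt$. Since $\hat\Phi(\Omega(q,q))=[0_m]$ for $q\in Y$, all periods of $\theta$ lie in $\Gamma$. Conversely, a constant path $v\in\Gamma$ equals $\Phi(\dot c)$ for a loop $c$ at $q$, and this loop stays in $Y$. So the period group is exactly $\Gamma$.

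Let $W\to Y$ be the covering defined by the kernel of the period homomorphism. Its deck group is $\Gamma$, and on it $\theta=d\pi$ for a $\Gamma$-equivariant submersion $\pi\colon W\to\fv$. The image of $\pi$ is open and invariant under a dense subgroup, so $\pi$ is onto.

The fibers of $\pi$ are connected. Indeed, let $\pi(w_0)=\pi(w_1)$, and let $q_0,q_1\in Y$ be the projections of these points. A path from $w_0$ to $w_1$ has zero $\theta$-integral, so $\hat\Phi(\Omega(q_0,q_1))=[0_m]$. Thus some curve from $q_0$ to $q_1$ has $\Phi(\dot c)=0$. Its lift from $w_0$ stays in a fiber of $\pi$ and ends over $q_1$, hence at $w_1$.

If $k=0$, then $\pi$ is a diffeomorphism, and the dense group $\Gamma$ acts properly discontinuously on $\fv$. This is absurd, so $k\geq1$.

Let $k=1$. A compact fiber of $\pi$ would have a compact neighborhood consisting of whole fibers, by stability of compact components and connectedness. Infinitely many deck transformations would move that fiber into this neighborhood, which is impossible. So all the fibers are lines. A surjective submersion whose fibers are all diffeomorphic to $\R$ is a locally trivial bundle~\cite{Me}. Hence $W$ is contractible.

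Passing to a subgroup of index at most two, which is still dense, we may suppose that $Y=W/\Gamma$ is oriented. As $\Gamma$ is torsion free abelian,
\[
H_j(Y;\Z)=H_j(\Gamma;\Z)=\textstyle\bigwedge^j\Gamma .
\]
So the rank of $\Gamma$ is at most $\dim Y=d+1$. By density it is at least $d$.

Suppose that the rank is $d$. Since $\Gamma$ is not a lattice, it contains lattices $\Gamma_0\subset\Gamma_i$ with unbounded indices $[\Gamma_i:\Gamma_0]$. A generator of $\bigwedge^d\Gamma_0$ is then a nonzero element of $H_d(Y;\Z)\simeq H^1_c(Y;\Z)$ divisible by arbitrarily large integers. But there is an exact sequence
\[
0\to\mathcal E\to H^1_c(Y;\Z)\to\operatorname{Hom}(\Gamma,\Z),
\]
where $\mathcal E$ is the group of continuous integer functions on the space of ends of $Y$, modulo constants. Both outer groups embed in products of copies of $\Z$, so no such element exists.

The rank is therefore $d+1$. Then $H_{d+1}(Y;\Z)\neq0$, so $Y$ is compact and $\Gamma$ is finitely generated. The same holds for the original group, which is thus isomorphic to $\Z^{d+1}$.
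\end{proof}

\subsection*{Examples}

\subsubsection*{Products of spheres}
Let $M=(S^2)^j$, and let $\omega$ be a sum of area forms with rationally independent areas. The algebroid $TM\oplus_\omega\R$, of the kind found by Almeida and Molino~\cite{AM}, has monodromy $\Z^j\subset\R$. It needs no added variable for $j=1$, one for $j=2$, and exactly two for every $j\geq3$. So the number two in Theorem~\ref{main} cannot be lowered, even if arbitrary manifolds are allowed.

\subsubsection*{An algebroid without integrable lifts}
M\u{a}rcu\c{t}'s example in~\cite{AA} is $TM\oplus_\omega\R$ over $M=\R^3\setminus\Z^3$, with a period group of infinite rank. It has a classical model on $\R^6$, and none of smaller dimension.

\section{Conclusions}

On any Lie algebroid of rank $r$, fixing an $E$-homotopy class amounts to fixing the endpoints of a curve in $\R^{r+2}$. The variational principle of~\cite{Ma} is thus a global reduction of Hamilton's principle, and non-integrability costs at most two variables. Theorem~\ref{least} gives the exact cost on each orbit.

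The map $\Phi$ is not canonical, and the Lagrangian $L\circ\Phi$ is degenerate along the $f$-leaves. The two added variables are gauge variables, and they need not be the cyclic variables of a group action. This freedom allows a uniform bound where integrable lifts require arbitrarily many dimensions or do not exist.

\end{document}
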